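\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Exponentially Accurate Lag and Anticipatory Synchronization in Coupled Network Based Chaotic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a linear, unidirectional coupling that synchronizes identical RC phase shift network based Chua's circuits with any prescribed lead or lag, \emph{without time delay, parameter mismatch or switching in time}. Each circuit of a chain feeds an RC ladder, and the end of one ladder is compared with a Poisson weighted average of the taps of its neighbour. We prove that, from every initial state, the error settles to a level that is exponentially small in the number $N$ of ladder sections, although Chua's diode is not smooth. Under a transversality condition on the drive we also prove two lower bounds. The usual replacement of the feedback delay line by a filter of order $N$ can reduce the error only as a power of $N$. No stabilizing linear coupling of bounded gain can do better than the exponential law.
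\end{abstract}

\end{frontmatter}

\section{Introduction}

A chaotic response system may reproduce the present state of its drive~\cite{pecora}, a past state~\cite{rosenblum} or a future state~\cite{voss1}. These regimes are known as complete, lag and anticipatory synchronization.

With ideal delay lines both time-shifted regimes can be exact~\cite{voss1}, and a cascade of response systems extends the anticipation time~\cite{voss2}. Global convergence of such cascades has been proved in the theory of observers~\cite{germani,ahmed}. These schemes store a continuum of past values and are therefore infinite dimensional.

Several methods avoid the delay line. Corron, Blakely and Pethel~\cite{corron} obtain an approximate shift by detuning the response. Pyragien\.e and Pyragas obtain long anticipation times by switching the parameters of the response systems periodically~\cite{pyr15}. In later work they replace the delay line by an all-pass Pad\'e filter, with support from a linear model and simulations~\cite{pyr17}. Ortiz del Campo, Galla and Toral~\cite{ortiz} recently allowed a distribution of delays in the feedback, and found approximate anticipation numerically in chaotic systems.

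Our starting point is the work of Srinivasan et al.~\cite{srini12,srini16}, who keep the circuits identical and use the phase differences between the terminals of an RC network. In Ref.~\cite{srini16} the choice of terminals selects lag, complete or anticipatory synchronization. The reported shifts lie between $0.07$ and $0.32$ time units and are set by the circuit. The similarity function has the minimum $0.328$ for a lead of $0.24$, and $0.13$ for a lag of $0.07$. Rescaling the output removes much of this error, but not all, because the phase and gain of the network depend on frequency. The evidence is experimental and numerical.

In this paper we keep the principle of selecting the regime by a pair of RC terminals, and make both the shift and the accuracy free design parameters. We filter \emph{both} compared signals, in such a way that the two filters differ by a pure time shift up to an exponentially small remainder. We prove global convergence for a shift of any size, with an error $O(e^{-cN})$ for $N$ sections. We then prove that couplings with an unfiltered drive, such as those of Refs.~\cite{pyr17,srini16} and the finite order cases of Ref.~\cite{ortiz}, cannot reach this rate on this circuit, and that the exponential law is optimal. To our knowledge these three results are new.

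Several ingredients are known. The cascade comes from Refs.~\cite{voss2,germani}, and a cascade of RC sections was suggested as a delay element in Ref.~\cite{srini12}. Its description by Erlang distributions is the linear chain trick~\cite{macdonald}. Our weighted average is the free response of the ladder, as in truncated predictor feedback~\cite{zhou}. The stability proof is a small gain argument~\cite{zames}.

Section 2 describes the coupling and proves the upper and lower bounds. Section 3 gives a summary.

\section{Ladder coupled RC phase shift network based Chua's circuits}

We use the rescaled circuit of Ref.~\cite{srini16}. Its state is $X=(x,y,z,u,h)$, where $x,y,z$ are the voltages at terminals 1, 2, 3, and $u,h$ are the voltage and current of the LC tank. With a current $w$ injected at terminal 2,
\begin{subequations}\label{circ}
\begin{align}
\dot x&=\beta(u-2x+y),\\
\dot y&=\beta(x-2y+z)+w,\\
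\dot z&=\beta[y-z-g(z)],\\
\dot u&=x-u+h,\\
\dot h&=-\beta_0u,
\end{align}
\end{subequations}
where $g(z)=bz+\frac12(a-b)(|z+1|-|z-1|)$ and
\[
\beta=21.2765,\quad \beta_0=2.0672,\quad a=-0.4826,\quad b=-0.26035 .
\]
We write $\dot X=f(X)$ for the free circuit. Since $f$ is globally Lipschitz, all solutions below exist for all times. The drive $X_0$ is any free solution that is bounded for $t\ge0$. The response circuits $X_1,\dots,X_m$ have the same parameters. The desired shift is $\tau$, positive for anticipation and negative for lag.

\subsection{Drive system connected through the ladder terminals}

Terminal 2 of each circuit $k=0,\dots,m$ feeds a ladder of $n$ equal, buffered RC sections:
\begin{equation}\label{ladder}
v_{k,0}=y_k,\qquad \dot v_{k,i}=\nu(v_{k,i-1}-v_{k,i})\quad(1\le i\le n),\qquad \nu=n\beta .
\end{equation}
There are $N=(m+1)n$ sections in all. Choose $m>\beta|\tau|$, and put $\delta=|\tau|/m$ and $\rho=\beta\delta<1$. Define the weights
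\begin{equation}
p_j=e^{-n\rho}\frac{(n\rho)^j}{j!}\quad(0\le j<n),\qquad p_n=q=1-\sum_{j<n}p_j .
\end{equation}
The last weight is exponentially small, since
\begin{equation}\label{tail}
q\le e^{-n\rho}\rho^n\sum_{j\ge n}\frac{n^j}{j!}\le(\rho e^{1-\rho})^n,\qquad \rho e^{1-\rho}<1 .
\end{equation}
Each ladder has two output terminals,
\begin{equation}
P_k=\sum_{j=0}^np_jv_{k,n-j},\qquad Q_k=v_{k,n}.
\end{equation}
The weights are nonnegative and sum to one, so $P_k$ is a resistive average. For $k=1,\dots,m$ we set
\begin{equation}\label{coupling}
w_k=\begin{cases}\epsilon(P_{k-1}-Q_k),&\tau\ge0,\\ \epsilon(Q_{k-1}-P_k),&\tau<0,\end{cases}
\qquad \epsilon=\tfrac54\beta .
\end{equation}
This strength corresponds to a coupling resistance of $488~\Omega$ in Ref.~\cite{srini16}. The network is an autonomous system of ordinary differential equations. Besides the uniform error we consider the similarity function~\cite{rosenblum}
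\begin{equation}
S^2(\tau)=\frac{\langle[y_m(t)-y_0(t+\tau)]^2\rangle}{[\langle y_0^2\rangle\langle y_m^2\rangle]^{1/2}},
\end{equation}
whenever these time averages exist and $\langle y_0^2\rangle>0$.

\begin{theorem}\label{main}
There are constants $C,\lambda>0$, depending only on the circuit parameters, with the following property. Let $\tau\in\mathbb R$, $m>\beta|\tau|$ and $n\ge1$, and put
\[
\eta=3\cdot6^m(\rho e^{1-\rho})^n,\qquad Y=\sup_{t\ge0}|y_0(t)| .
\]
For every initial state of the response circuits and ladders there is a constant $C_0$ such that
\begin{equation}\label{uniform}
|X_k(t)-X_0(t+k\tau/m)|\le C\eta Y+C_0e^{-\lambda t}\qquad(t\ge0,\ 1\le k\le m).
\end{equation}
If $\eta<1$, then also $S^2(\tau)\le\eta^2/(1-\eta)$.
\end{theorem}

For $\tau=0$ we have $\eta=0$, which is exact complete synchronization. For $\tau\neq0$ take $m=\lceil3\beta|\tau|\rceil$. Then $\rho e^{1-\rho}\le e^{2/3}/3$, and any prescribed level $\eta\le\eta_0<1$ is reached once
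\begin{equation}\label{size}
n\ge4.2\,m+2.4\ln(3/\eta_0).
\end{equation}
No rescaling of the output is needed.

The proof rests on two lemmas. Let $T_i$ be the time of the $i$th event of a Poisson process of rate $\nu$, with $T_0=0$. Put $T=T_n$ and $T'=\max(T-\delta,0)$. The expectation $\Ex$ is only a convenient notation for convolutions. We have
\begin{equation}\label{mom}
\Ex T=1/\beta,\qquad \Ex e^{\lambda T}=(1-\lambda/\nu)^{-n}\le(1-\lambda/\beta)^{-1}\quad(0\le\lambda<\beta).
\end{equation}

\begin{lemma}\label{taps}
Extend $y_k$ to $t<0$ as any bounded measurable function. Up to polynomials in $t$ multiplied by $e^{-\nu t}$,
\[
Q_k(t)=\Ex\,y_k(t-T),\qquad P_k(t)=\Ex\,y_k(t-T').
\]
\end{lemma}

\begin{proof}
One section has impulse response $\nu e^{-\nu t}$, so $v_{k,i}(t)=\Ex\,y_k(t-T_i)$ up to such a transient. With probability $p_j$, exactly $j<n$ events occur in $[0,\delta]$. In that case $T'$ is distributed as $T_{n-j}$, because the process has no memory. With the remaining probability $q$ we have $T'=0=T_0$.
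\end{proof}

For $\lambda\ge0$ put $\|\varphi\|_t^2=\int_0^te^{2\lambda s}|\varphi(s)|^2ds$. By Parseval's identity, a causal filter whose transfer function is analytic and bounded by $M$ on $\re s\ge-\lambda$ has gain at most $M$ in this norm. We write $O(1)$ for quantities bounded independently of $t$. They may depend on the network and its initial state.

\begin{lemma}\label{stab}
Let $K$ be the distribution of $T$ or of $T'$. Let $e$ be the difference between a solution of (\ref{circ}) and a free solution, with $e=0$ for $t<0$. Suppose that $w=\epsilon(d-K*e_y)$ for a locally square integrable $d$. For all sufficiently small $\lambda\ge0$,
\[
\|e_y\|_t\le5.7\|d\|_t+O(1),\qquad \|e\|_t+\|\dot e\|_t\le C\|d\|_t+O(1).
\]
The constant $C$ and the range of $\lambda$ depend only on the circuit parameters.
\end{lemma}

\begin{proof}
First regard $e_y$ as an input. The linear subsystem $(e_x,e_u,e_h)$ has characteristic polynomial
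\[
s^3/\beta+(2+1/\beta)s^2+(1+\beta_0/\beta)s+2\beta_0,
\]
which is stable by the Routh--Hurwitz test. The transfer function $H$ from $e_y$ to $e_x$ satisfies
\[
\re\frac1{H(i\omega)}=2-\frac{\omega^2}{(\beta_0-\omega^2)^2+\omega^2}\ge1 .
\]
Hence $|H-\frac12|\le\frac12$ on the imaginary axis, and so on $\re s\ge0$.

The difference quotients of $g$ lie in $[a,b]$. Therefore
\[
\dot e_z/\beta=e_y-\big(\tfrac58+\gamma(t)\big)e_z,\qquad|\gamma(t)|\le0.115 .
\]
Up to a transient, $e_z=Z(e_y-\gamma e_z)$, where $Z(s)=(s/\beta+\frac58)^{-1}$. For $\lambda=0$ the gain of $Z$ is $1.6$. This gives $\|e_z\|_t\le1.961\|e_y\|_t+O(1)$ and $\|e_z-Ze_y\|_t\le0.361\|e_y\|_t+O(1)$. The gains are continuous in $\lambda$, so for small $\lambda$
\begin{equation}\label{xi}
\xi:=(e_x-\tfrac12e_y)+(e_z-Ze_y)\quad\text{obeys}\quad\|\xi\|_t\le0.87\|e_y\|_t+O(1).
\end{equation}
Apart from its initial value, the equation for $e_y$ now reads
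\begin{equation}\label{loop}
De_y=\xi+\tfrac54d,\qquad D(s)=\frac s\beta+\frac32-Z(s)+\frac54\hat K(s),
\end{equation}
where $\hat K$ is the Laplace transform of $K$.

We claim that $|D|\ge1.1$ on the imaginary axis. Let $s=i\beta\Omega$ with $\Omega\ge0$, and put $\mu=\frac{25}{64}+\Omega^2$. For real $A$, direct expansion gives
\begin{equation}\label{mod}
|i\Omega+A-Z|^2=(A-1.6)^2+\Omega^2+(3.2A-0.56)\,\Omega^2/\mu .
\end{equation}
For $\Omega\ge\frac32$ take $A=\frac32$. The right side exceeds $5.87$ and $|\hat K|\le1$, so $|D|\ge2.42-1.25>1.1$.

For $\Omega\le\frac32$ take $A=\frac{11}4$. By (\ref{mom}), $|\hat K-1|\le\Omega$. It thus suffices that (\ref{mod}) be at least $(1.1+1.25\Omega)^2$, that is,
\[
0.1125-2.75\,\Omega-0.5625\,\Omega^2+8.24\,\Omega^2/\mu\ge0 .
\]
On $[0,\frac14]$ the left side is at least $0.1125-2.75\Omega+17.6\Omega^2$, which has negative discriminant. On $[\frac14,\frac32]$ we have $\Omega/\mu\ge0.55$, and $8.24\cdot0.55>2.75+0.5625\cdot1.5$. This proves the claim.

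The same estimates hold if the random time is multiplied by any $\theta\in[0,1]$. As $\theta$ varies, no zero of $D$ can cross the imaginary axis. None can enter the right half plane from infinity, because $D-s/\beta$ is bounded there. At $\theta=0$ the zeros solve $(s/\beta)^2+\frac{27}8(s/\beta)+\frac{23}{32}=0$ and have negative real parts. So $D$ has no zero in $\re s\ge0$, and the maximum principle for $1/D$ gives $|D|\ge1.1$ there.

By (\ref{mom}), $D'$ is bounded on $\re s\ge-\beta/4$, uniformly in $n$ and $\delta$. Hence $|D|\ge1.09$ on $\re s\ge-\lambda$ for small $\lambda$. The function $1/D$ is rational and strictly proper, so the initial value contributes $O(1)$. Equations (\ref{xi}) and (\ref{loop}) give
\[
(1.09-0.87)\|e_y\|_t\le1.25\|d\|_t+O(1),
\]
which implies the first bound. The second follows from the stability of the two subsystems and from Eqs.~(\ref{circ}).
\end{proof}

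\begin{proof}[Proof of Theorem \ref{main}]
Continue the drive back to time $-|\tau|$, and set $y_0=0$ before that. Put $e_k(t)=X_k(t)-X_0(t+k\tau/m)$ for $t\ge0$. For $t<0$ extend $y_k$ by $y_0(t+k\tau/m)$, so that $e_{k,y}=0$ there.

Let $\tau\ge0$. By Lemma \ref{taps}, up to a transient,
\begin{align*}
w_k/\epsilon&=\Ex\,e_{k-1,y}(t-T')-\Ex\,e_{k,y}(t-T)+r_k(t),\\
r_k(t)&=\Ex\big[y_0(t+(k-1)\delta-T')-y_0(t+k\delta-T)\big].
\end{align*}
For $\tau<0$ the roles of $T$ and $T'$ are exchanged, and
\[
r_k(t)=\Ex\big[y_0(t-(k-1)\delta-T)-y_0(t-k\delta-T')\big].
\]
In both cases \emph{the two arguments of $y_0$ coincide when $T\ge\delta$}. The remaining event has probability $q$, and on it both arguments lie within $|\tau|$ of $t$. No smoothness of $y_0$ is used here.

Take $\lambda$ so small that Lemma \ref{stab} applies and $\Ex e^{\lambda T}\le1.05$. The input $d_k$ of circuit $k$ satisfies $\|d_k\|_t\le1.05\|e_{k-1,y}\|_t+\|r_k\|_t+O(1)$. Thus
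\[
\|e_{k,y}\|_t\le6\big(\|e_{k-1,y}\|_t+\|r_k\|_t\big)+O(1).
\]
Since $e_0=0$, induction gives, with $R_t=\max_k\|r_k\|_t$,
\begin{equation}\label{chain}
\|e_{k,y}\|_t\le1.2\cdot6^kR_t+O(1),\qquad\|e_k\|_t+\|\dot e_k\|_t\le C6^kR_t+O(1).
\end{equation}

For $\lambda>0$, the bound $|r_k(t)|\le2qY$, valid for $t\ge|\tau|$, gives $R_t\le2qYe^{\lambda t}/\sqrt{2\lambda}+O(1)$. Also
\[
e^{2\lambda t}|e_k(t)|^2\le|e_k(0)|^2+2\lambda\|e_k\|_t^2+2\|e_k\|_t\|\dot e_k\|_t .
\]
With (\ref{tail}) and (\ref{chain}) this proves (\ref{uniform}).

For $\lambda=0$, Minkowski's inequality gives $R_t^2\le4q^2\int_{-|\tau|}^{t+|\tau|}y_0^2\,ds$. Dividing (\ref{chain}) by $\sqrt t$ and letting $t\to\infty$, we obtain $\langle e_{m,y}^2\rangle\le\eta^2\langle y_0^2\rangle$. Then $\langle y_m^2\rangle^{1/2}\ge(1-\eta)\langle y_0^2\rangle^{1/2}$, and the bound on $S^2$ follows.
\end{proof}

For the two shifts quoted in the Introduction, Theorem \ref{main} guarantees $S^2<10^{-4}$ with $(m,n)=(5,30)$ at $\tau=-0.07$, and with $(m,n)=(16,82)$ at $\tau=0.24$. These are sufficient sizes and have not been optimized.

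\subsection{Networks of identical circuits and other oscillators}

The ladders can themselves be built from copies of the circuit. Replace section $(k,i)$ by a circuit (\ref{circ}) with the input
\begin{equation}
w_{k,i}=\nu(y_{k,i-1}-y_{k,i})+\beta(y_{k,i}-x_{k,i})+\beta(y_{k,i}-z_{k,i}),\qquad y_{k,0}=y_k .
\end{equation}
The last two terms are negative conductances that cancel the loading of terminal 2, so $y_{k,i}$ obeys (\ref{ladder}) exactly. Theorem \ref{main} therefore also holds for a network of \emph{identical circuits only}, coupled by currents linear in instantaneous voltage differences.

The added circuits are time-shifted copies of the drive as well. Since $T_i$ has mean $i/\nu$ and variance at most $1/(n\beta^2)$, Taylor's theorem gives
\[
\limsup_{t\to\infty}|y_{k,i}(t)-y_0(t+k\tau/m-i/\nu)|\le C\eta Y+\frac{\sup_{t\ge0}|\ddot y_0|}{2n\beta^2}.
\]
Their other variables obey a constant multiple of this bound, because the $(x,u,h)$ and $z$ error subsystems are exponentially stable with input $e_y$.

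The method also applies to any vector field with a global Lipschitz constant $\kappa$. Attach a ladder to every component, take $\epsilon=2\kappa$, and replace $\beta$ by $\kappa/0.3$ in the definitions of $\nu$, $m$ and $\rho$. The error equation is $(s+\epsilon\hat K)e=\xi+\epsilon d$ with $|\xi|\le\kappa|e|$. On $\re s\ge0$,
\[
|s+\epsilon\hat K|\ge(|s|^2+\epsilon^2)^{1/2}-0.6|s|\ge0.8\,\epsilon=1.6\,\kappa .
\]
The gain from $d$ to $e$ is at most $2/0.6$ for $\lambda=0$, and stays below $5.7$ for small $\lambda$. The proof of Theorem \ref{main} then applies with $y$ replaced by the whole state.

\subsection{Drive system connected without a filter}

We return to the circuit (\ref{circ}) and ask what other couplings can achieve. Write $\mathbf X=(X_1,\dots,X_m)$. A \emph{linear coupling of order $N$} is a system
\begin{equation}\label{general}
\dot{\mathbf X}=\big(f(X_1),\dots,f(X_m)\big)+\sum_{l=0}^mG_l*X_l,
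\end{equation}
where the sum is the output of an asymptotically stable, time-invariant linear filter with $N$ internal states. Direct terms are allowed, and any variable may be measured or driven. Let $L$ bound the $L^1$ norm of the impulse response of $G=(G_1,\dots,G_m)$, the direct term included. For target shifts $\tau_1,\dots,\tau_m$, with $\tau_0=0$, put
\[
E=\limsup_{t\to\infty}\ \max_l|X_l(t)-X_0(t+\tau_l)| .
\]
The lower bounds require that the diode actually switches.

\medskip\noindent\textbf{Condition $(\mathrm C_k)$.} The $\omega$-limit set of the drive contains a trajectory $X_*$ with $|z_*(0)|=1$, $\dot z_*(0)\ne0$, and $|z_*(\tau_l-\tau_k)|\ne1$ for all $l\ne k$, $0\le l\le m$.

\medskip
Given one such transversal crossing, the last requirement holds for almost all shifts, and for almost all $\tau$ when $\tau_l=l\tau/m$. Indeed, a derivative vanishes almost everywhere on a level set. If $z_*=1$, or $z_*=-1$, on a set of positive measure, Eqs.~(\ref{circ}) would make $y_*,x_*,u_*,h_*$ in turn constant almost everywhere on that set. Then $X_*$ would be an equilibrium, contrary to $\dot z_*(0)\neq0$.

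Both bounds use the following construction. Assume $(\mathrm C_k)$ and, as we may, $E\le1$. Constants may now depend on $m$, the shifts and $X_*$, but not on $N$. Put $U_l(t)=X_*(t+\tau_l-\tau_k)$. The full solution is bounded, so a limit of its time translates is a solution bounded on $\mathbb R$, with $X_0=U_0$ and $|X_l-U_l|\le E$ at all times. Subtracting $\dot U_l=f(U_l)$ from (\ref{general}) and integrating, we find that
\begin{equation}\label{R}
R(t):=\int_0^t\sum_{l=0}^m(G_l*U_l)\,ds\quad\text{obeys}\quad|R(t)|\le C(1+L)E\quad(|t|\le1).
\end{equation}

Choose $\ell\le1$ so that on $[-\ell,\ell]$ only $U_k$ meets a break point, and only at $t=0$. Let $X_-$ and $X_+$ solve the affine equations valid just before and just after the crossing, with $X_\pm(0)=X_*(0)$. Put $\Delta=X_+-X_-$ for $t\ge0$, and $\Delta=0$ for $t<0$. On $[-\ell,\ell]$,
\begin{equation}\label{split}
R=R_-+\Phi,\qquad\Phi(t)=\int_0^t(G_k*\Delta)\,ds,
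\end{equation}
where $R_-$ is obtained from $R$ by replacing $U_k$ with $X_-$ after time $0$.

Let $\chi_a,\chi_b$ be the characteristic polynomials of the circuit for the slopes $a,b$, and $\chi_F$ that of the filter. The differential operator with symbol $s\chi_a\chi_b$ annihilates every solution of the affine equations. Hence $R_-$ on $[-\ell,\ell]$, and $\Phi$ on $[0,\infty)$, solve the constant coefficient equation with characteristic polynomial
\begin{equation}\label{poly}
s^2\chi_a\chi_b\chi_F,\quad\text{of degree } J=N+12 .
\end{equation}
Its roots have real parts at most some $\Lambda\ge0$ that depends only on the circuit.

Finally, $\Delta(0)=\dot\Delta(0)=0$, while $\ddot\Delta_z(0^+)=\pm\beta(a-b)\dot z_*(0)\ne0$. By Eqs.~(\ref{circ}), the components $\Delta_z,\Delta_y,\Delta_x,\Delta_u,\Delta_h$ vanish at $0^+$ to orders exactly $2,3,4,5,6$.

\begin{theorem}\label{power}
Assume $(\mathrm C_0)$, and let the drive enter unfiltered, so that $G_0$ is multiplication by a fixed nonzero matrix. There is $c>0$, independent of $G$, $L$ and $N$, such that
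\[
E\ge\frac{c}{(1+L)(N+12)^{8}} .
\]
If only $y_0$ is transmitted, the exponent $8$ can be replaced by $5$.
\end{theorem}

The proof is a discrete form of the Hankel rank argument used in the rational approximation of delay systems~\cite{glover}.

\begin{proof}
Here $\Phi=G_0\int_0^t\Delta\,ds$ is a fixed function. The five orders of vanishing are distinct, so the leading terms cannot cancel. After shrinking $\ell$ we thus have $|\Phi(\sigma)|\ge c\sigma^r$ for $0<\sigma\le\ell$, with $r=7$ in general and $r=4$ if only $y_0$ is transmitted.

Take $\sigma=\ell/(13J)$, and let $\mathcal S$ be the forward shift by $\sigma$. Put $\Pi=\prod(\mathcal S-e^{\zeta\sigma})$, where $\zeta$ runs over the 12 roots of $s^2\chi_a\chi_b$. The coefficients of $\Pi$ are bounded independently of $N$, and $\Pi\Phi=0$ for $t\ge0$. At the points $t_i=(12i-11)\sigma$ we therefore have
\[
\Pi\Phi(t_0)=\Phi(\sigma),\qquad\Pi\Phi(t_i)=0\quad(i\ne0).
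\]
For $|i|\le J$ all the times involved lie in $[-\ell,\ell]$.

By (\ref{poly}), the sequence $\Pi R_-(t_i)$ satisfies a nontrivial linear recurrence with constant coefficients $c_0,\dots,c_J$. Normalize them so that one of largest modulus, $c_j$, equals $1$. Then (\ref{split}) gives
\[
\Phi(\sigma)=\sum_{i=0}^Jc_i\,\Pi R(t_{i-j}).
\]
By (\ref{R}), $c\sigma^r\le C(J+1)(1+L)E$, which is the assertion.
\end{proof}

The nine configurations of Ref.~\cite{srini16} are of this type with $N=0$. So are the couplings $w=\epsilon(y_0-F*y_1)$, in which a filter $F$ of order $N$ replaces the delay line. The norm of $F$ is $1$ for a delay distribution. It is at most $2N+1$ for an all-pass filter, since the $L^1$ norm of the strictly proper part is at most twice the sum of the Hankel singular values~\cite{zdg}, each of which is at most $1$. For fixed $\epsilon$, the error of these two families therefore decays no faster than $N^{-5}$ and $N^{-6}$, respectively.

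\subsection{Drive system connected through an arbitrary linear filter}

Call a coupling \emph{stabilizing} if, with the drive at rest at the origin, the linearization of (\ref{general}) at the origin has no eigenvalue with positive real part.

\begin{theorem}\label{optimal}
Fix $m$, $L$ and shifts that satisfy $(\mathrm C_m)$. There is a constant $C$ such that every stabilizing linear coupling of order $N$ and norm at most $L$ has
\[
E\ge e^{-C(N+1)} .
\]
\end{theorem}

The coupling (\ref{coupling}) has norm bounded independently of $n$. It is stabilizing, because the proof of Theorem \ref{main} also applies to $g(z)=az$ with $Y=0$. Thus, for a fixed number of response circuits, Theorem \ref{main} is optimal up to the constant in the exponent, and exact shifted synchronization is impossible in this class.

We need an inequality of Tur\'an's type~\cite{turan}, whose short proof we include.

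\begin{lemma}\label{turanlem}
Let $\varphi$ solve a homogeneous linear equation of order $J$ with constant coefficients, whose characteristic roots have real parts at most $\Lambda\ge0$. For $t\ge\ell$,
\[
|\varphi(t)|\le e^{\Lambda t}(2et/\ell)^J\max_{[0,\ell]}|\varphi| .
\]
\end{lemma}

\begin{proof}
Multiplying by $e^{-\Lambda t}$, we may take $\Lambda=0$. Put $\sigma=\ell/J$ and write $t=t_0+M\sigma$, with $0\le t_0<\sigma$ and an integer $M\ge J$. The sequence $\varphi(t_0+i\sigma)$ is annihilated by $\prod_{i=1}^J(\mathcal S-\alpha_i)$, where all $|\alpha_i|\le1$. By Newton's interpolation formula, on this sequence
\[
\mathcal S^M=\sum_{j<J}b_j\prod_{i\le j}(\mathcal S-\alpha_i).
\]
Here $b_j$ is the sum of the $\binom Mj$ monomials of degree $M-j$ in $\alpha_1,\dots,\alpha_{j+1}$. Applied at $t_0$, the right side uses only values in $[0,\ell]$. The moduli of its coefficients sum to at most $\sum_{j<J}\binom Mj2^j\le(2eM/J)^J$, and $M/J\le t/\ell$.
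\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By (\ref{R}) and (\ref{split}), $|R_-|\le CE$ on $[-\ell,0]$. Lemma \ref{turanlem} gives $|R_-|\le C(4e)^JE$ on $[0,\ell]$, and a bound of the same form follows for $\Phi=R-R_-$. A second application gives, for every $t_1\ge\ell$,
\begin{equation}\label{upper}
\max_{[0,t_1]}|\Phi|\le Ce^{\Lambda t_1}(8e^2t_1/\ell)^JE .
\end{equation}
It suffices to find $t_1$ and $c>0$ such that the left side is at least $c$ for all stabilizing couplings of norm at most $L$, whatever their order.

Suppose there are none. Then there are such couplings $G^{(j)}$ with $|\Phi^{(j)}|\le1/j$ on $[0,j]$. Their transfer functions are bounded by $L$ on $\re s>0$. By Montel's theorem, a subsequence converges locally uniformly there to an analytic matrix $\hat G^\infty$. Since $|\Phi^{(j)}(t)|\le CLe^{(\Lambda+1)t}$, dominated convergence of the Laplace transforms gives
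\[
\hat G_m^\infty(s)\hat\Delta(s)=0\qquad(\re s>\Lambda+1).
\]

The function $\Delta$ satisfies the four linear equations of the free circuit with zero initial data. Hence $\hat\Delta=\pi(s)\hat\Delta_h$, where the polynomial vector $\pi$ is given by
\begin{gather*}
\pi_h=1,\qquad\pi_u=-s/\beta_0,\qquad\pi_x=(s+1)\pi_u-1,\\
\pi_y=(2+s/\beta)\pi_x-\pi_u,\qquad\pi_z=(2+s/\beta)\pi_y-\pi_x .
\end{gather*}
As $\Delta_h\not\equiv0$, analyticity gives $\hat G_m^\infty\pi=0$ throughout $\re s>0$.

The polynomial $(1+a+s/\beta)\pi_z-\pi_y$ equals $-1-3a>0$ at $s=0$, and tends to $-\infty$ as $s\to+\infty$. It therefore has a root $s_0>0$. This root is an eigenvalue of the Jacobian $f'(0)$, with eigenvector $\pi(s_0)$.

Let $\mathbf A$ be block diagonal with $m$ copies of $f'(0)$. The vector $(0,\dots,0,\pi(s_0))$ lies in the kernel of $s_0I-\mathbf A-\hat G^\infty(s_0)$. Thus $\det(sI-\mathbf A-\hat G^\infty(s))$ vanishes at $s_0$, but not for large $s$. By Hurwitz's theorem, $\det(sI-\mathbf A-\hat G^{(j)}(s))$ has a zero with positive real part for large $j$ in the subsequence. Such a zero is an eigenvalue of the linearized network, contrary to the stabilizing property.

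So $t_1$ and $c$ exist, and (\ref{upper}) with $J=N+12$ proves the theorem.
\end{proof}

Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\caption{Asymptotic error for fixed shifts and fixed $m$. A pair of letters lists the drive side terminal first. The lower bounds hold under the hypotheses of Theorems \ref{power} and \ref{optimal}, with $L$ fixed.}
\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Connection & Synchronization & Error\\
\hline
$(P,Q)$ & Anticipatory, any lead & $\le Ce^{-cN}$\\
$(Q,Q)$ & Complete & $0$\\
$(Q,P)$ & Lag, any lag time & $\le Ce^{-cN}$\\
Unfiltered drive & Lag or anticipatory & $\ge c(N+12)^{-8}$\\
Any stabilizing filter & Lag or anticipatory & $\ge e^{-C(N+1)}$\\
\hline
\end{tabular}
\end{table}

\section{Summary}

Identical phase shift network based Chua's circuits can be synchronized with any prescribed lead or lag by a finite, autonomous, linear coupling. Exchanging two ladder terminals turns the lead into a lag. The convergence is global, and the number of sections needed grows only as the logarithm of the required accuracy. With an unfiltered drive it must grow as a power, and no stabilizing linear coupling of bounded gain improves on the logarithm.

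These results are analytical and assume ideal components. The guaranteed networks are much larger than the two circuits of Ref.~\cite{srini16}. The factor $6^m$ also allows disturbances to grow along the chain, an effect known from delay coupled cascades~\cite{mendoza}, so noise and tolerances will limit the useful shift in hardware. The lower bounds do not cover nonlinear couplings or time-dependent schemes such as that of Ref.~\cite{pyr15}. The best constant in the exponent remains open.

\end{document}
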